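\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumptionH}{\textbf{H}\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Hr}[1]{\textbf{H}\ref{#1}}

\title{Optimal scaling of the Random Walk Metropolis algorithm\\ without smoothness or independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

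\begin{document}
\maketitle

\begin{abstract}
The tuning rules for the random walk Metropolis algorithm rest on a Langevin approximation that has been established only for targets with a special dependence structure and some regularity. We prove such an approximation for every probability density on $\R^d$. For any step size $\sigma$, the first $n$ iterations of the stationary algorithm, timed by their accepted moves, solve a Langevin equation for a smoothed and reweighted version of the target, up to a total mean square error of $400\,\sigma^2n\log(\rme n)$. This bound is free of the dimension, while the noise term grows linearly with it. For every log-concave target, uniform laws on convex bodies included, we couple the chain with the Langevin diffusion of the target itself, with a mean square error of order $d^{-1/2}$ per coordinate. If no single direction dominates the rejections, tuning the acceptance rate to $0.234$ gives asymptotically at least $91.1\%$ of the maximal speed for every log-concave target, and this constant is sharp. The rule is exactly optimal for the Bayesian Lasso posterior with a correlated design.
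\end{abstract}

\section{Introduction}
\label{sec:intro}
Scaling analysis is the main source of practical advice on how to tune Markov chain Monte Carlo methods in high dimension. Its basic example is the Random Walk Metropolis (RWM) algorithm \cite{metropolis}. Let $\pi$ be a probability density on $\R^d$ and let $\sigma>0$. The algorithm is the Markov chain
\begin{equation}
\label{eq:rwm}
X_{k+1}=X_k+\sigma Z_k\,\varepsilon_k\,,\qquad \varepsilon_k=\1\{U_k\,\pi(X_k)<\pi(X_k+\sigma Z_k)\}\,,
\end{equation}
where the $Z_k$ are standard Gaussian vectors, the $U_k$ are uniform on $(0,1)$, and all these variables are independent. Throughout the paper $X_0$ has density $\pi$. We write
\[
N_k=\sum_{l<k}\varepsilon_l\,,\qquad \alpha(x)=\PP(\varepsilon_0=1\mid X_0=x)\,,\qquad a(\sigma)=\E\,\alpha(X_0)\,,\qquad h(\sigma)=\sigma^2a(\sigma)
\]
for the number of accepted moves, the local and the mean acceptance rates, and the speed.

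Roberts, Gelman and Gilks \cite{rgg} took $\pi=\rme^{-V}$ to be a product of identical smooth factors and $\sigma$ of order $d^{-1/2}$. They proved that a coordinate of $X_k$ behaves like a coordinate of $Y_{h(\sigma)k}$, where $Y$ is the Langevin diffusion
\begin{equation}
\label{eq:langevin}
\rmd Y_t=\rmd B_t-\tfrac12\nabla V(Y_t)\,\rmd t\,.
\end{equation}
In their setting $h$ is largest when $a(\sigma)\approx0.234$. This rule is applied to all kinds of posterior distributions, and much work has gone into closing the distance between its use and its proof.

One line of work keeps the product form and weakens the regularity. Motivated by sparsity-inducing priors, Durmus, Le Corff, Moulines and Roberts \cite{dlmr} need only differentiability in $\mathrm L^p$ mean, and allow supports at whose ends the density vanishes fast enough. Dirichlet forms are used for a similar purpose in \cite{zbk}. Discontinuous factors change the optimal rate to $\rme^{-2}\approx0.135$ \cite{nry}, and rough factors change it too \cite{vk}. A recent unified treatment of product targets is \cite{dsz}. A second line keeps smoothness and admits particular kinds of dependence or inhomogeneity: Gibbs fields \cite{br,ning}, unequal scales \cite{bedard}, elliptical symmetry \cite{sr}, and changes of measure from a Gaussian \cite{mps}. The most flexible result of this kind that we know is that of Yang, Roberts and Rosenthal \cite{yrr}, who assume an approximately sparse dependence graph and bounds on third derivatives. Isoperimetric methods \cite{alpw,lt,power} reach much larger classes of targets, but they bound the spectral gap up to constants and identify neither the diffusion nor the optimal tuning. As far as we know, no diffusion limit is available for a Lasso posterior with a general design, or for the uniform law on a general convex body.

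The scaling limits above come from an asymptotic analysis of the acceptance ratio, and this is where structure and regularity are spent. Our aim is to show that the Langevin approximation needs neither. We obtain it from exact identities satisfied by the accepted moves, and never expand the target.

The paper has two parts. Section~\ref{sec:any} makes no assumption on $\pi$. Theorem~\ref{thm:any} shows that the chain solves a Langevin equation up to a dimension-free error, and Proposition~\ref{prop:acc} shows that the optimal acceptance rate never exceeds $1/\rme$. Section~\ref{sec:lc} treats log-concave targets, with no smoothness and with arbitrary support. Theorem~\ref{thm:lc} couples the chain with the diffusion \eqref{eq:langevin}. Theorem~\ref{thm:eff} finds the worst-case efficiency of the $0.234$ rule, and Theorem~\ref{thm:reg} gives a condition under which the rule is optimal. We apply these results to the Bayesian Lasso and to convex bodies. Sections~\ref{sec:proofs-any} and~\ref{sec:proofs-lc} contain the proofs.

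Below, $C$ denotes universal constants, $Z$ is a standard Gaussian vector independent of $X\sim\pi$, and $\mathsf G$ is a standard Gaussian real variable with distribution function $\Phi$.

\section{Arbitrary target density on $\R^d$}
\label{sec:any}
We realise each proposal as the end point of a Brownian path. Let $(\omega_k(t))_{t\in[0,1]}$ be an independent Brownian bridge from $X_k$ to $X_k+\sigma Z_k$, with variance parameter $\sigma^2$. Put
\[
\Lambda_k=U_k\,\pi(X_k)\,,\qquad W_k=\omega_k(1/2)\,.
\]
Joining the accepted paths end to end gives a continuous process $(\xi_t)_{t\ge0}$ with $X_k=\xi_{N_k}$. Let $\rho$ be the density of $W_0$ given $\varepsilon_0=1$, that is, of the midpoint of an accepted move. It is smooth and positive, whatever $\pi$ is. It satisfies
\begin{equation}
\label{eq:rho}
\rho=\beta\,\pi_\sigma/a(\sigma)\,,\qquad \pi_\sigma=\pi*\mathcal N(0,\tfrac12\sigma^2\mathrm{Id})\,,\qquad \beta(w)=\PP(\varepsilon_0=1\mid W_0=w)\,.
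\end{equation}
So $\rho$ is the target, smoothed at the scale of one step and weighted by the chance of acceptance.

The idea is the following. Given the level $\Lambda_k$, an accepted path is a Brownian motion conditioned to end in the set $\{\pi>\Lambda_k\}$. Its drift is an explicit martingale \cite{follmer}. At time $1/2$ this drift is exactly $\sigma^2/2$ times the score of the midpoint \emph{given the level}. It remains to show that the dependence on the level averages out along the chain. This follows from the fact that the level sets of $\pi$ are nested.

\begin{theorem}
\label{thm:any}
Let $\pi$ be any probability density on $\R^d$ and let $\sigma>0$. There is a standard Brownian motion $B$, in a filtration to which $\xi$ is adapted and for which the $N_k$ are stopping times, such that for all $n\ge1$,
\begin{equation}
\label{eq:main}
\E\max_{k\le n}\bigg|X_k-X_0-\frac{\sigma^2}{2}\sum_{j<N_k}\nabla\log\rho(\xi_{j+1/2})-\sigma B_{N_k}\bigg|^2\le400\,\sigma^2n\log(\rme n)\,.
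\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-any}.
\end{proof}

The sum in \eqref{eq:main} is the midpoint rule for the drift of the Langevin equation of $\rho$, run up to time $\sigma^2N_k$. The norm is the Euclidean norm of $\R^d$. Since
\[
\E|\sigma B_{N_n}|^2=d\,h(\sigma)\,n\,,
\]
the mean square error relative to the noise is at most $400\log(\rme n)/(d\,a(\sigma))$. It vanishes over all polynomial time horizons as soon as $a(\sigma)\gg(\log d)/d$. Moreover $\E[\sigma^2N_n]=h(\sigma)n$, so $h(\sigma)$ is the mean diffusion time gained per iteration, for every target.

The weight $\beta$ appears because time is counted in accepted moves. Per iteration, the drift at $w$ is $\frac{\sigma^2}{2}\beta\,\nabla\log\rho=\frac{\sigma^2}{2}\nabla(\beta\pi_\sigma)/\pi_\sigma$. This is the drift of the diffusion with diffusivity $\sigma^2\beta$ that is reversible for $\pi_\sigma$.

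Theorem~\ref{thm:any} says that the chain is an approximate solution of the equation. We do not claim, for arbitrary $\pi$, that it is close to an exact solution. That requires stability of the equation, and is the subject of Section~\ref{sec:lc}. Some facts about the speed, however, hold in full generality.

\begin{proposition}
\label{prop:acc}
For every probability density $\pi$, the function $a$ decreases continuously and strictly from $1$ to $0$. Furthermore:
\begin{enumerate}[label=(\roman*)]
\item $h'(\sigma)>0$ whenever $a(\sigma)>1/\rme$;
\item if $a(\sigma_0)=a_0$, then $h(\sigma)\le h(\sigma_0)/\{\rme\,a_0\log(1/a_0)\}$ for all $\sigma\le\sigma_0$;
\item if $\pi$ has finite Fisher information $I=4\int|\nabla\sqrt\pi|^2$, then $a(\sigma)\ge2\Phi(-\sigma\sqrt I/2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof-acc}.
\end{proof}

\section{Log-concave and semi-log-concave target densities}
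\label{sec:lc}
We now compare the chain with the diffusion \eqref{eq:langevin} of $\pi$ itself. By this we mean the stationary reversible diffusion with Dirichlet form $\frac12\int|\nabla f|^2\pi$. The basic estimate concerns finite potentials, which may be non-differentiable and non-convex.

\begin{proposition}
\label{prop:semi}
Let $\pi=\rme^{-V}$, where $V:\R^d\to\R$ and $V+K|\cdot|^2/2$ is convex for some $K\ge0$. Suppose that $V(X)$ and $\nabla V(X)$ are integrable. Then the chain and the diffusion can be coupled so that $Y_0=X_0$ and, for all $n\ge1$,
\[
\E\max_{k\le n}|X_k-Y_{\sigma^2N_k}|^2\le C\sigma^2n\,\rme^{6K\sigma^2n}\Big\{\sqrt d\,\big(1+\sigma\,\E|\nabla V(X)|\big)+\E|V(X)-\E V(X)|+K\sigma^2d\Big\}\,.
\]
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof-semi}.
\end{proof}

The bound is informative when the quantity in braces is $o(d)$. For the non-convex product targets of \cite[Example~1]{dlmr} with $\sigma=\ell d^{-1/2}$, that quantity is $O(\sqrt d)$. For log-concave targets it is always controlled by the acceptance rate alone.

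\begin{assumptionH}
\label{H:lc}
$\pi=\rme^{-V}$, where $V:\R^d\to(-\infty,+\infty]$ is convex and lower semicontinuous.
\end{assumptionH}

Under \Hr{H:lc} the diffusion is constructed in \cite{asz}. It is reflected at the boundary of the support when the density does not keep it away from that boundary.

\begin{theorem}
\label{thm:lc}
Assume \Hr{H:lc}. For all $\sigma>0$ and $n\ge1$, the chain and the diffusion can be coupled so that $Y_0=X_0$ and
\[
\E\max_{k\le n}|X_k-Y_{\sigma^2N_k}|^2\le \frac{C\sigma^2n\sqrt d}{a(\sigma)}\,.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-lc}.
\end{proof}

If $\sigma^2n$ is bounded and the acceptance rate is bounded below, the mean square error per coordinate is $O(d^{-1/2})$. No order is prescribed for $\sigma$: the same statement covers $\sigma\asymp d^{-1/2}$ for the Gaussian and $\sigma\asymp d^{-1}$ for the cube. It also gives a limit theorem for one coordinate, in the form introduced in \cite{rgg}. From now on $\pi$ and $\sigma$ may depend on $d$, and limits are taken as $d\to\infty$.

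\begin{corollary}
\label{cor:coord}
Assume \Hr{H:lc}, $\sigma\to0$ and $\liminf a(\sigma)>0$. Fix $T>0$, use the coupling of Theorem~\ref{thm:lc} with $n=\lfloor T/\sigma^2\rfloor$, and let $\mathsf i$ be an independent uniform index in $\{1,\dots,d\}$. Then
\[
\max_{k\le n}|X_{k,\mathsf i}-Y_{\sigma^2N_k,\mathsf i}|\to0\quad\text{in probability.}
\]
If also $\E|\alpha(X)-a(\sigma)|\to0$, then $\sigma^2N_k$ can be replaced by $h(\sigma)k$. If $\pi$ is invariant under a transitive group of permutations of the coordinates, the coupling can be chosen so that this holds with $\mathsf i=1$.
\end{corollary}
\begin{proof}
See Section~\ref{sec:proof-coord}.
\end{proof}

The random clock cannot be dropped in general. For the uniform law on the thin triangle $\{0<x_2<\sigma x_1<\sigma\}$, the probability $\alpha(x)$ is of the order of $x_1$, and $x_1$ needs of the order of $\sigma^{-2}$ iterations to change.

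We turn to tuning. Set $a_0=0.234$, and let $\sigma_0$ be the unique step size with $a(\sigma_0)=a_0$. For general log-concave targets $h$ has no universal limiting shape, but its maximum can still be located.

\begin{assumptionH}
\label{H:dir}
$\displaystyle\kappa:=\sup_{|\theta|\le\sigma_0}\frac12\int|\pi(x+\theta)-\pi(x)|\,\rmd x\to0$.
\end{assumptionH}

This says that a move of length $\sigma_0$ in any fixed direction is nearly always accepted. Actual proposals are $\sqrt d$ times longer. Some such condition is needed: on the slab $[0,1]\times[0,M]^{d-1}$ one has $h(\sigma)\asymp\sigma$ for $1\le\sigma\le M/d$, so every fixed acceptance rate is inefficient when $M\gg d$.

\begin{theorem}
\label{thm:eff}
Assume \Hr{H:lc} and \Hr{H:dir}. For large $d$ the speed $h$ has a maximum. Any maximiser $\sigma_\star$ satisfies
\[
\rme^{-2}\le\liminf a(\sigma_\star)\le\limsup a(\sigma_\star)\le\rme^{-1}\,,
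\]
and
\[
\liminf\frac{h(\sigma_0)}{h(\sigma_\star)}\ge\frac{\rme^2}{4}\,a_0\log^2a_0=0.9118\ldots
\]
Both lower bounds are attained by the uniform law on the cube.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-eff}.
\end{proof}

We do not know whether $\rme^{-1}$ can be lowered to $0.234$, here or in Proposition~\ref{prop:acc}. The exact classical picture returns under a mean-square continuity condition on the score, which plays the part of the mean differentiability of \cite{dlmr}.

\begin{assumptionH}
\label{H:reg}
$V$ is finite, $I=\E|\nabla V(X)|^2<\infty$, and for every $s>0$, with $\sigma=s/\sqrt I$,
\[
\sigma^2\,\E|\nabla V(X+\sigma Z)-\nabla V(X)|^2\to0\,.
\]
\end{assumptionH}

\begin{theorem}
\label{thm:reg}
Assume \Hr{H:lc} and \Hr{H:reg}. For every $s>0$ and $\sigma=s/\sqrt I$,
\[
\E|\alpha(X)-2\Phi(-s/2)|\to0\,.
\]
The maximisers of $h$ satisfy $\sigma_\star\sqrt I\to s_\star$ and $a(\sigma_\star)\to2\Phi(-s_\star/2)\approx0.234$, where $s_\star\approx2.38$ maximises $s^2\Phi(-s/2)$.
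\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-reg}.
\end{proof}

Unlike in \cite{yrr}, concentration of $|\nabla V(X)|^2$ is not assumed. It follows from log-concavity and \Hr{H:reg}.

\begin{example}[Bayesian Lasso posterior]
Let $V(x)=|y-Mx|^2/2+\lambda\sum_i|x_i|+\text{const}$, with $\lambda>0$ fixed. Suppose that $\|M^\top M\|_{\rm op}\le L$ and $\operatorname{tr}M^\top M\ge cd$ for constants $c,L>0$. The data $y$ are arbitrary, and $M$ may be dense and have fewer rows than columns. Let $\pi_i$ be the density of the $i$-th coordinate and $I_i=\E[\partial_iV(X)^2]$. Integration by parts gives
\[
I_i=(M^\top M)_{ii}+2\lambda\pi_i(0)\,,\qquad 2\sup\pi_i\le\int|\pi_i'|\le\sqrt{I_i}\,.
\]
Hence $\sqrt{I_i}\le\lambda+\sqrt L$, and $I$ is of order $d$. The $i$-th coordinate changes sign between $X$ and $X+\sigma Z$ with probability at most $\sigma(\lambda+\sqrt L)$. The quantity in \Hr{H:reg} is therefore at most
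\[
2L^2\sigma^4d+8\lambda^2(\lambda+\sqrt L)\,\sigma^3d=O(d^{-1/2})\,.
\]
By Corollary~\ref{cor:coord} and Theorem~\ref{thm:reg}, the chain follows the Langevin diffusion of the posterior at the deterministic speed $h(\sigma)$, and the optimal acceptance rate is $0.234$.
\end{example}

\begin{example}[Convex bodies]
\label{ex:body}
Theorem~\ref{thm:lc} applies to the uniform law on any convex body, and $Y$ is then reflected Brownian motion. Condition \Hr{H:dir} holds for every log-concave $\pi$ that is invariant under a group of orthogonal maps acting irreducibly on $\R^d$. This covers $\ell_p$ balls, the regular simplex and the operator-norm ball of matrices. Indeed, in the notation of Lemma~\ref{lem:per} below, the matrix $\int\nu\nu^\top\rmd|D\pi|$ commutes with the group, so it equals $(\Per/d)\,\mathrm{Id}$. By the Cauchy--Schwarz inequality and that lemma, $\kappa\le\sigma_0\Per/(2\sqrt d)\le1/(a_0\sqrt d)$.
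\end{example}

\section{Proofs of Section~\ref{sec:any}}
\label{sec:proofs-any}
Write $\gamma_t$ for the density of $\mathcal N(0,t\,\mathrm{Id})$ and $\|\cdot\|_2$ for the $\mathrm L^2$ norm of a random vector. For $\lambda>0$ put
\[
A_\lambda=\{\pi>\lambda\}\,,\qquad g_{\lambda,t}=\1_{A_\lambda}*\gamma_t\,,\qquad g_\lambda=g_{\lambda,1/2}\,.
\]
Levels for which $A_\lambda$ is negligible are almost surely never drawn, and we omit them from all integrals. Factorising the Metropolis kernel through level sets and a half step is a known way to prove its positivity \cite{baxendale}. For convex bodies, the chain of accepted moves is the Gaussian analogue of the speedy walk of \cite{kls}.

\subsection{Proof of Theorem~\ref{thm:any}}
\label{sec:proof-any}
By scaling we take $\sigma=1$. The first lemma collects classical facts \cite{follmer}.

\begin{lemma}
\label{lem:follmer}
Let $\omega$ be a Brownian motion started at $x$ and conditioned on $\omega(1)\in A_\lambda$. For $t<1$ put $u_t=\nabla\log g_{\lambda,1-t}(\omega(t))$. Then $u$ is a martingale, $\omega(t)-x-\int_0^tu_s\,\rmd s$ is a standard Brownian motion, and
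\[
\E\int_0^1|u_t|^2\rmd t\le2\log(1/g_{\lambda,1}(x))\,.
\]
Moreover $|\nabla\log g_\lambda|^2\le4\log(1/g_\lambda)$ everywhere.
\end{lemma}
\begin{proof}
Before conditioning, $g_{\lambda,1-t}(\omega(t))$ and $\nabla g_{\lambda,1-t}(\omega(t))$ are martingales. The first, divided by $g_{\lambda,1}(x)$, is the density process of the conditioned law. So $u$ is a martingale under that law, and Girsanov's theorem gives the Brownian motion. By It\^o's formula, $\log g_{\lambda,1-t}(\omega(t))-\frac12\int_0^t|u_s|^2\rmd s$ is a local martingale. Since $\log g_{\lambda,1-t}\le0$, localisation gives the energy bound.

Finally, $\nabla\log g_\lambda(w)=\sqrt2\,m$, where $m=\E[Z\mid w+Z/\sqrt2\in A_\lambda]$. Jensen's inequality gives $\rme^{|m|^2}\le\E[\rme^{m\cdot Z}]/g_\lambda(w)=\rme^{|m|^2/2}/g_\lambda(w)$.
\end{proof}

On the event $\{\varepsilon_0=1\}$, the vector $(X_0,\Lambda_0,W_0,X_1)$ has density
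\begin{equation}
\label{eq:joint}
\1_{A_\lambda}(x)\,\gamma_{1/2}(x-w)\,\gamma_{1/2}(y-w)\,\1_{A_\lambda}(y)\,.
\end{equation}
In particular, on this event $X_0$ and $X_1$ are independent given $(\Lambda_0,W_0)$. Define
\[
G(w)=\int g_\lambda(w)^2\rmd\lambda\,,\qquad H(w)=\int g_\lambda(w)\,\rmd\lambda\,,\qquad p_w(\rmd\lambda)=\frac{g_\lambda(w)^2}{G(w)}\,\rmd\lambda\,.
\]
Then $H$ is the density of $W_0$, $G=a(1)\rho$ and $\beta=G/H$. The measure $p_w$ is the law of $\Lambda_0$ given $\varepsilon_0=1$ and $W_0=w$. Set
\[
S_\lambda(w)=\nabla\log g_\lambda(w)\,,\qquad R_\lambda(w)=S_\lambda(w)-\tfrac12\nabla\log\rho(w)\,.
\]
Differentiating $G$ shows that $\int S_\lambda\,\rmd p_w=\frac12\nabla\log\rho(w)$, so $R$ is centred under $p_w$. By Lemma~\ref{lem:follmer} and Jensen's inequality,
\begin{equation}
\label{eq:Svar}
\int|R_\lambda|^2\rmd p_w\le\int|S_\lambda|^2\rmd p_w\le4\log\int\frac{\rmd p_w}{g_\lambda}=4\log\frac1{\beta(w)}\,.
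\end{equation}

The next lemma is the key step. It will express $R$ as the difference of a forward and a backward martingale increment, in the spirit of \cite{lz}. Define
\[
J(\lambda,w,x)=\frac1{G(w)}\int_0^{\pi(x)}g_\mu\,(g_\lambda\vee g_\mu)\,(S_\lambda-S_\mu)\,\rmd\mu\,,
\]
where all the functions under the integral are evaluated at $w$. The integral converges because $g_\mu|S_\mu|$ is bounded.

\begin{lemma}
\label{lem:flux}
Write $J=J(\Lambda_0,W_0,X_0)$. Conditionally on $\varepsilon_0=1$,
\begin{enumerate}[label=(\roman*)]
\item $\E[J\mid W_0,X_0]=0$;
\item $\E[J\mid\Lambda_0,W_0,X_1]=R_{\Lambda_0}(W_0)$;
\item $\E[|J|^2\mid W_0]\le8\,\beta(W_0)^{-1}\log(1/\beta(W_0))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $W_0=w$. By \eqref{eq:joint}, the pair $(\Lambda_0,X_0)$ has density $g_\lambda\1_{A_\lambda}(x)\gamma_{1/2}(x-w)/G$.

(i) Given $X_0=x$, the level has density proportional to $g_\lambda$ on $(0,\pi(x))$. The integral of $g_\lambda g_\mu(g_\lambda\vee g_\mu)(S_\lambda-S_\mu)$ over $(0,\pi(x))^2$ vanishes by antisymmetry.

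(ii) The level sets are nested, so $\int\1_{A_\lambda}(x)\1_{A_\mu}(x)\gamma_{1/2}(x-w)\,\rmd x=g_\lambda\wedge g_\mu$. Thus, given $\Lambda_0=\lambda$ and $X_1$, the event $\{\pi(X_0)>\mu\}$ has probability $(g_\lambda\wedge g_\mu)/g_\lambda$. Since $(g_\lambda\wedge g_\mu)(g_\lambda\vee g_\mu)=g_\lambda g_\mu$, the conditional mean of $J$ is
\[
\frac1G\int g_\mu^2\,(S_\lambda-S_\mu)\,\rmd\mu=R_\lambda\,.
\]

(iii) By the Cauchy--Schwarz inequality for the measure $g_\mu\rmd\mu$,
\[
|J(\lambda,w,x)|^2\le\frac{H}{G^2}\int_0^{\pi(x)}g_\mu(g_\lambda\vee g_\mu)^2|S_\lambda-S_\mu|^2\rmd\mu\,.
\]
Integrate against the law of $(\Lambda_0,X_0)$, using nestedness again and $g_\lambda\vee g_\mu\le1$:
\[
\E[|J|^2\mid W_0=w]\le\frac{H}{G^3}\iint g_\lambda^2g_\mu^2\,|S_\lambda-S_\mu|^2\rmd\lambda\,\rmd\mu=\frac2\beta\int|R_\lambda|^2\rmd p_w\,.
\]
Now apply \eqref{eq:Svar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
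\emph{The Brownian motion.} Number the accepted moves by $j\ge0$. Let $\Lambda^{(j)}$ be the level of the move from $\xi_j$ to $\xi_{j+1}$, and let $\tau_j\ge1$ be the number of iterations used to produce it. Given everything up to the arrival at $\xi_j$, these iterations are i.i.d.\ trials stopped at the first success. So $\tau_j$ is conditionally independent of the successful trial. Given also $\Lambda^{(j)}$, the path $(\xi_{j+t})_{t\le1}$ is a Brownian motion conditioned to end in $A_{\Lambda^{(j)}}$.

Let $\mathcal F_t$ be generated by $(\xi_s)_{s\le t}$ and $(\Lambda^{(j)},\tau_j)_{j\le t}$. By Lemma~\ref{lem:follmer},
\begin{equation}
\label{eq:B}
B_t=\xi_t-\xi_0-\int_0^tu_s\,\rmd s\,,\qquad u_s=\nabla\log g_{\Lambda^{(j)},\,j+1-s}(\xi_s)\quad(j\le s<j+1)\,,
\end{equation}
is an $(\mathcal F_t)$-Brownian motion. Each $N_k$ is a stopping time, because $\{N_k>j\}=\{\tau_0+\dots+\tau_j\le k\}$.

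\emph{Decomposition of the error.} We return to the index $l$ of the iterations, along which the process is stationary. On $\{\varepsilon_l=1\}$ put
\[
F_l=\int_0^1\nabla\log g_{\Lambda_l,1-t}(\omega_l(t))\,\rmd t\,,\qquad \mathsf S_l=S_{\Lambda_l}(W_l)\,,\qquad \mathsf R_l=R_{\Lambda_l}(W_l)\,,
\]
and set these variables to $0$ otherwise. The vector in \eqref{eq:main} equals $\sum_{l<k}(F_l-\mathsf S_l+\mathsf R_l)$. Let $\delta=1/(\rme n)$, $\chi_l=\varepsilon_l\1\{\beta(W_l)\ge\delta\}$ and $\mathsf J_l=\chi_lJ(\Lambda_l,W_l,X_l)$. We split each term as
\begin{equation}
\label{eq:split}
(F_l-\mathsf S_l)+\mathsf J_l-(\mathsf J_l-\chi_l\mathsf R_l)+(1-\chi_l)\mathsf R_l\,,
\end{equation}
and bound, for each of the four parts, the $\mathrm L^2$ norm of the maximum of its partial sums.

\emph{First part.} The drift in Lemma~\ref{lem:follmer} is a martingale, so its time average and its value at time $1/2$ have the same mean. Hence the $F_l-\mathsf S_l$ are martingale differences. The conditional probability of acceptance given $(X_0,\Lambda_0)$ is $g_{\Lambda_0,1}(X_0)$, and $t\log(1/t)\le1/\rme$. Lemma~\ref{lem:follmer} and \eqref{eq:Svar} therefore give
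\begin{equation}
\label{eq:F}
\E|F_0|^2\le2/\rme\,,\qquad \E|\mathsf S_0|^2\le4\int H\beta\log(1/\beta)\le4/\rme\,.
\end{equation}
By Doob's inequality this part contributes at most $4.2\sqrt n$.

\emph{Second and third parts.} By Lemma~\ref{lem:flux}(iii),
\[
\E|\mathsf J_0|^2\le8\int_{\{\beta\ge\delta\}}G\beta^{-1}\log(1/\beta)\le8\log(1/\delta)\int H=8\log(\rme n)\,.
\]
By Lemma~\ref{lem:flux}(i), the $\mathsf J_l$ are martingale differences. They contribute at most $2\sqrt{8n\log(\rme n)}$.

By Lemma~\ref{lem:flux}(ii), $\mathsf J_l-\chi_l\mathsf R_l$ has mean zero given $X_{l+1}$, and its $\mathrm L^2$ norm is at most $\|\mathsf J_0\|_2$. Later iterations depend on iteration $l$ only through $X_{l+1}$. So these variables are martingale differences in reversed time. A sum over $l<k$ is the sum over $l<n$ minus the sum over $k\le l<n$. By Doob's inequality they contribute at most $3\sqrt{8n\log(\rme n)}$.

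\emph{Fourth part.} The function $t\log(1/t)$ increases on $(0,\delta]$, so \eqref{eq:Svar} gives
\[
\E|(1-\chi_0)\mathsf R_0|^2\le4\int_{\{\beta<\delta\}}H\beta\log(1/\beta)\le4\delta\log(1/\delta)\,.
\]
By the triangle inequality this part contributes at most $n\sqrt{4\delta\log(1/\delta)}\le1.3\sqrt{n\log(\rme n)}$.

The theorem follows because $4.2+5\sqrt8+1.3<20$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:acc}}
\label{sec:proof-acc}
We have $\pi(x)\wedge\pi(y)=\int\1_{A_\lambda}(x)\1_{A_\lambda}(y)\,\rmd\lambda$. With the unitary Fourier transform, Plancherel's formula gives
\[
a(\sigma)=\iint\{\pi(x)\wedge\pi(y)\}\gamma_{\sigma^2}(x-y)\,\rmd x\,\rmd y=\int\rme^{-\sigma^2|v|^2/2}m(v)\,\rmd v\,,\qquad m=\int|\widehat{\1_{A_\lambda}}|^2\rmd\lambda\,.
\]
The function $m$ is a probability density, which proves the first claim. By Jensen's inequality, $a(t\sigma)\le a(\sigma)^{t^2}$ for $t\in(0,1]$. Differentiating at $t=1$ gives $\sigma h'(\sigma)/h(\sigma)\ge2+2\log a(\sigma)$, which is (i). The same inequality gives $h(t\sigma_0)/h(\sigma_0)\le t^2a_0^{t^2-1}$, and maximising over $t$ gives (ii).

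For (iii), let $\mathsf C$ be a Cauchy variable with $\E\,\rme^{\rmi\mathsf Cv}=\rme^{-|v|/2}$. For $p,q\ge0$,
\begin{equation}
\label{eq:cauchy}
p\wedge q=\E\big[p^{1/2+\rmi\mathsf C}q^{1/2-\rmi\mathsf C}\big]\,.
\end{equation}
For $c\in\R$, the function $f_c=\pi^{1/2+\rmi c}$ satisfies $\int|f_c|^2=1$ and $\int|\nabla f_c|^2=(c^2+1/4)I$. By Plancherel's formula and Jensen's inequality,
\[
a(\sigma)=\E\int\rme^{-\sigma^2|v|^2/2}|\widehat{f_{\mathsf C}}(v)|^2\rmd v\ge\E\,\rme^{-s^2(\mathsf C^2+1/4)/2}\,,\qquad s=\sigma\sqrt I\,.
\]
Applying \eqref{eq:cauchy} with $p=\rme^{s\mathsf G-s^2/2}$ and $q=1$ shows that the right-hand side equals $\E[1\wedge\rme^{s\mathsf G-s^2/2}]=2\Phi(-s/2)$. \qed

\section{Proofs of Section~\ref{sec:lc}}
\label{sec:proofs-lc}

\subsection{Proof of Proposition~\ref{prop:semi}}
\label{sec:proof-semi}
By scaling we take $\sigma=1$. Let $\nabla V$ be a measurable choice of subgradient, so that for all $x,y$,
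\begin{equation}
\label{eq:semi}
(y-x)\cdot\nabla V(x)\le V(y)-V(x)+\tfrac K2|y-x|^2\,.
\end{equation}
The diffusion of the Dirichlet form solves \eqref{eq:langevin} \cite{fot}. Pathwise uniqueness follows from \eqref{eq:semi}, so the solution is strong. We let $Y$ solve \eqref{eq:langevin} with $Y_0=X_0$ and with the Brownian motion \eqref{eq:B}. It is stationary and reversible. We shall bound $|\xi_j-Y_j|^2$ by convexity inequalities of the kind used for Langevin schemes in \cite{dmm}. There is one lemma for each process. Put
\[
D_j=-\frac12\int_j^{j+1}\nabla V(Y_t)\,\rmd t\,,\qquad e_j=\int_j^{j+1}(Y_t-Y_j)\cdot\nabla V(Y_t)\,\rmd t\,.
\]

\begin{lemma}
\label{lem:Y}
For all $s,t$ and $i$, $\E|Y_t-Y_s|^2\le d|t-s|$ and $\E(Y_{t,i}-Y_{s,i})^4\le3(t-s)^2$. Moreover
\[
\E|D_0|^2+\E|e_0|\le C\sqrt d\,(1+\E|\nabla V(X)|)\,.
\]
\end{lemma}
\begin{proof}
Fix $t$ and put $D=-\frac12\int_0^t\nabla V(Y_s)\,\rmd s$. Then $Y_t-Y_0=B_t+D$. By reversibility, $Y_0-Y_t=\hat B_t+D$, where $\hat B_t$ has the law of $B_t$. Hence $Y_t-Y_0=(B_t-\hat B_t)/2$ and $D=-(B_t+\hat B_t)/2$, as in \cite{lz}. This gives the first two bounds, and also $\E|D_0|^2\le d$.

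We have $\E(|B_1|-\sqrt d)^2\le\E(|B_1|^2-d)^2/d=2$, and therefore
\[
\E[|B_1||D_0|]\le\sqrt d\,\E|D_0|+\sqrt2\,\|D_0\|_2\le\tfrac12\sqrt d\,\E|\nabla V(X)|+\sqrt{2d}\,.
\]
From $\E|B_1+D_0|^2\le d=\E|B_1|^2$ we get $\E|D_0|^2\le2\E[|B_1||D_0|]$. Finally, It\^o's formula for $|Y_t-Y_0|^2$ gives
\[
e_0=(d-|B_1|^2)-2B_1\cdot D_0-|D_0|^2+2\int_0^1(Y_t-Y_0)\cdot\rmd B_t\,.
\]
The first and last terms have $\mathrm L^2$ norm at most $\sqrt{2d}$, and the other two have just been bounded.
\end{proof}

Let $Q_x$ be the law of an accepted increment from $x$. It has density proportional to $\{\pi(x)\wedge\pi(x+z)\}\gamma_1(z)$. Define
\[
b(x)=\int z\,Q_x(\rmd z)\,,\qquad q(x)=\int\big(\big|d-|z|^2\big|+K|z|^2\big)\,Q_x(\rmd z)\,.
\]

\begin{lemma}
\label{lem:X}
For all $x,y\in\R^d$, $\;(x-y)\cdot b(x)\le(V(y)-V(x))_++K|x-y|^2+q(x)$.
\end{lemma}
\begin{proof}
The function $V_x=V\vee V(x)$ also satisfies \eqref{eq:semi}, and $Q_x$ has density proportional to $\rme^{-V_x(x+z)}\gamma_1(z)$. Integrate the vector field $z\mapsto y-x-z$ by parts under $Q_x$. This is allowed because $|\nabla\rme^{-V_x}|\le|\nabla\pi|$ is integrable. We obtain
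\[
(x-y)\cdot b(x)=\int\big\{d-|z|^2+(y-x-z)\cdot\nabla V_x(x+z)\big\}\,Q_x(\rmd z)\,.
\]
By \eqref{eq:semi}, the last term in braces is at most $V_x(y)-V_x(x+z)+K|x-y|^2+K|z|^2$. To conclude, note that $V_x(y)-V_x(x+z)\le V_x(y)-V(x)=(V(y)-V(x))_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semi}]
Put $\Delta_j=\xi_j-Y_j$, $F^{(j)}=\int_j^{j+1}u_s\,\rmd s$ and $\tilde V=V-\E V(X)$. The Brownian increments cancel, so $\Delta_{j+1}=\Delta_j+F^{(j)}-D_j$. By \eqref{eq:semi},
\begin{align*}
-2\Delta_j\cdot D_j&=e_j+\int_j^{j+1}(\xi_j-Y_t)\cdot\nabla V(Y_t)\,\rmd t\\
&\le e_j+K|\Delta_j|^2+\int_j^{j+1}\big\{\tilde V(\xi_j)-\tilde V(Y_t)+K|Y_t-Y_j|^2\big\}\,\rmd t\,.
\end{align*}
Combine this with Lemma~\ref{lem:X} at $(x,y)=(\xi_j,Y_j)$. We get
\begin{equation}
\label{eq:rec}
|\Delta_{j+1}|^2-|\Delta_j|^2\le3K|\Delta_j|^2+2\Delta_j\cdot\{F^{(j)}-b(\xi_j)\}+\eta_j+\eta_j'\,,
\end{equation}
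where
\begin{align*}
\eta_j&=3|\tilde V(\xi_j)|+2q(\xi_j)+2|F^{(j)}|^2\,,\\
\eta_j'&=2|\tilde V(Y_j)|+|e_j|+2|D_j|^2+\int_j^{j+1}\big\{|\tilde V(Y_t)|+K|Y_t-Y_j|^2\big\}\,\rmd t\,.
\end{align*}

Let $\Theta$ be the quantity in braces in the proposition. The variable $\eta_j$ is a function of the $j$-th accepted move. So $\sum_{j<N_n}\eta_j$ can be rewritten as a sum over the first $n$ iterations, which are stationary. By \eqref{eq:F},
\[
\E\sum_{j<N_n}\eta_j\le n\Big\{3\E|\tilde V(X)|+2\E\big|d-|Z|^2\big|+2Kd+2\E|F_0|^2\Big\}\le Cn\Theta\,.
\]
Since $N_n\le n$ and $Y$ is stationary, Lemma~\ref{lem:Y} gives $\E\sum_{j<N_n}\eta_j'\le Cn\Theta$.

Let $\mathcal G_j$ be defined as $\mathcal F_j$, but without $\Lambda^{(j)}$. Then $\Delta_j$ is $\mathcal G_j$-measurable, $N_n$ is a $(\mathcal G_j)$-stopping time, and $\E[F^{(j)}\mid\mathcal G_j]=b(\xi_j)$. The second term on the right of \eqref{eq:rec} is thus a martingale difference. By \eqref{eq:F} again,
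\[
\E\sum_{j<N_n}|F^{(j)}-b(\xi_j)|^2\le n\,\E|F_0|^2\le n\,.
\]
Let $m_n^2=\E\max_{j\le N_n}|\Delta_j|^2$. This is the quantity to be bounded, and it is finite because the $F_l$ and the $D_j$ are square integrable. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the maximum of the martingale up to $N_n$ has mean at most $Cm_n\sqrt n$. Also $\sum_{j<N_n}|\Delta_j|^2\le\sum_{k<n}|\Delta_{N_k}|^2$. Summing \eqref{eq:rec} now yields
\[
m_n^2\le Cn\Theta+Cm_n\sqrt n+3K\sum_{k<n}m_k^2\,.
\]
Since $\Theta\ge1$, it follows that $m_n^2\le Cn\Theta+6K\sum_{k<n}m_k^2$. The discrete Gronwall lemma ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}
\label{sec:proof-lc}
A log-concave density has bounded variation. Write $D\pi=\nu\,|D\pi|$ for the polar decomposition of its distributional gradient, and $\Per=|D\pi|(\R^d)$. If $V$ is finite, then $\Per=\E|\nabla V(X)|$. Define
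\[
\Psi(\theta)=\int\pi(x)\wedge\pi(x+\theta)\,\rmd x=1-\frac12\int|\pi(x+\theta)-\pi(x)|\,\rmd x\,,
\]
so that $a(\sigma)=\E\,\Psi(\sigma Z)$.

\begin{lemma}
\label{lem:per}
Assume \Hr{H:lc}. Then $\Psi$ is even and log-concave, $1-\Psi(\theta)\le\frac12\int|\theta\cdot\nu|\,\rmd|D\pi|$, and $\sigma\Per\le2/a(\sigma)$.
\end{lemma}
\begin{proof}
The function $\pi(x)\wedge\pi(x+\theta)$ is log-concave in $(x,\theta)$, so $\Psi$ is log-concave by Pr\'ekopa's theorem. It is clearly even. For any function of bounded variation, $t^{-1}\int|\pi(x+t\theta)-\pi(x)|\,\rmd x$ is at most $\int|\theta\cdot\nu|\,\rmd|D\pi|$ and converges to it as $t\downarrow0$. This gives the second claim. With log-concavity it also gives $\Psi(\theta)\le\exp(-\frac12\int|\theta\cdot\nu|\,\rmd|D\pi|)$. By Jensen's inequality for the probability measure $|D\pi|/\Per$,
\[
a(\sigma)\le\E\exp(-\sigma\Per|\mathsf G|/2)\le2/(\sigma\Per)\,.\qedhere
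\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Every log-concave density satisfies $\Var V(X)\le d$ \cite{fmw}. If $V$ is finite, the theorem follows from this bound, Lemma~\ref{lem:per} and Proposition~\ref{prop:semi} with $K=0$.

In general, let $V^r(x)=\inf_y\{V(y)+r|x-y|^2\}$ and $\pi^r\propto\rme^{-V^r}$. The functions $V^r$ are finite and convex, and they increase to $V$ as $r\to\infty$. As $V(x)\ge c|x|-c'$ for some $c>0$, dominated convergence shows that $\pi^r\to\pi$ in $\mathrm L^1$. We have $|p\wedge q-p'\wedge q'|\le|p-p'|+|q-q'|$. So the stationary law of $(X_0,\varepsilon_0,X_1)$ converges in total variation, and hence so does the law of $(X_k,N_k)_{k\le n}$. In particular the acceptance rates converge.

We use the stability theorem of \cite{asz}: if log-concave probability measures converge weakly, the associated stationary diffusions converge in law on $C([0,T],\R^d)$. The couplings obtained for the $\pi^r$ therefore form a tight family. Any limit point couples the chain and the diffusion of $\pi$, with $Y_0=X_0$. The functional $\max_{k\le n}|X_k-Y_{\sigma^2N_k}|^2$ is continuous and nonnegative, so the bound passes to the limit.
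\end{proof}

The fourth moment bound of Lemma~\ref{lem:Y} passes to the limit in the same way, so it holds under \Hr{H:lc}.

\subsection{Proof of Corollary~\ref{cor:coord}}
\label{sec:proof-coord}
We first bound the increments of the chain, following \cite{npss}. Let $f(x)=\E[X_1-X_0\mid X_0=x]$. By reversibility, the variables
\[
M_k=X_{k+1}-X_k-f(X_k)\,,\qquad \hat M_k=X_{k-1}-X_k-f(X_k)
\]
are martingale differences, forward and backward in time respectively. Their coordinates have $\mathrm L^4$ norm at most $C\sigma$, and
\[
\sum_{l=1}^k(M_l-\hat M_l)=2(X_k-X_0)+(X_{k+1}-X_k)-(X_1-X_0)\,.
\]
Burkholder's inequality gives $\E(X_{k,i}-X_{0,i})^4\le C\sigma^4k^2$.

By this bound, Lemma~\ref{lem:Y} and Kolmogorov's criterion, the processes $t\mapsto X_{\lfloor t/\sigma^2\rfloor,\mathsf i}$ and $t\mapsto Y_{t,\mathsf i}$ are asymptotically equicontinuous in probability on $[0,T]$. The same holds for $t\mapsto Y_{\sigma^2N_{\lfloor t/\sigma^2\rfloor},\mathsf i}$, because $N_k$ is $1$-Lipschitz in $k$. For each $k\le n$, Theorem~\ref{thm:lc} gives
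\[
\E|X_{k,\mathsf i}-Y_{\sigma^2N_k,\mathsf i}|^2\le\frac{CT}{a(\sigma)\sqrt d}\to0\,.
\]
Applying this on a finite grid of times proves the first claim.

Next, $N_k-\sum_{l<k}\alpha(X_l)$ is a martingale with increments bounded by $1$. So
\[
\E\max_{k\le n}|\sigma^2N_k-h(\sigma)k|\le2\sigma\sqrt T+T\,\E|\alpha(X)-a(\sigma)|\,,
\]
and the second claim follows from the equicontinuity of $Y$. For the last claim, apply an independent uniform element of the group to both processes. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}
\label{sec:proof-eff}
We use the functional form of the (B)-theorem \cite{cfm,cr}: if $f$ is even and log-concave on $\R^d$, then $t\mapsto\E f(\rme^tZ)$ is log-concave. With $f=\Psi$ it shows that, under \Hr{H:lc},
\begin{equation}
\label{eq:Bthm}
t\mapsto\log h(\rme^t)\quad\text{is concave.}
\end{equation}

Next we show that $\Psi(\sigma Z)$ concentrates. Let $\kappa'=-\log(1-\kappa)$, which tends to $0$. By log-concavity, $1-\Psi(\theta)\le\kappa'|\theta|/\sigma_0$ for $|\theta|\le\sigma_0$. The triangle inequality in $\mathrm L^1$ extends this to all $\theta$, and shows that $\Psi$ is $(\kappa'/\sigma_0)$-Lipschitz. By the Gaussian Poincar\'e inequality,
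\begin{equation}
\label{eq:conc}
\Var\Psi(\sigma Z)\le9\kappa'^2\qquad\text{for }\sigma\le3\sigma_0\,.
\end{equation}

For $t\ge1$, log-concavity gives $\Psi(t\theta)\le\Psi(\theta)^t$. So, by \eqref{eq:conc}, uniformly in $t\in[1,3]$,
\[
\frac{h(t\sigma_0)}{h(\sigma_0)}\le t^2a_0^{t-1}+o(1)\le\frac{4}{\rme^2a_0\log^2a_0}+o(1)=1.096\ldots+o(1)\,.
\]
Since $9a_0^2<1$, we have $h(3\sigma_0)<h(\sigma_0)$ for large $d$. By \eqref{eq:Bthm}, $h$ then decreases beyond $3\sigma_0$. Thus $h$ has a maximum, and $\sigma_\star\le3\sigma_0$. For $t\le1$, Proposition~\ref{prop:acc}(ii) gives $h(t\sigma_0)/h(\sigma_0)\le1.083$, which is the smaller of the two bounds. This proves the bound on the efficiency.

Proposition~\ref{prop:acc}(i) gives $a(\sigma_\star)\le1/\rme$. Let $a_\star$ be a limit point of $a(\sigma_\star)$. Since $h(\sigma_\star)\ge h(\sigma_0)$, we have $a_\star\ge a_0/9>0$. For fixed $t\in(0,1)$, log-concavity gives $\Psi(t\theta)\ge\Psi(\theta)^t$. By \eqref{eq:conc} and the inequality $h(t\sigma_\star)\le h(\sigma_\star)$, it follows that $t^2a_\star^t\le a_\star$. Letting $t\uparrow1$ gives $a_\star\ge\rme^{-2}$.

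The cube $[0,1]^d$ satisfies \Hr{H:dir}, by Example~\ref{ex:body} applied after centring. For this target,
\[
a(\ell/d)=\{\E(1-\ell|\mathsf G|/d)_+\}^d\to\exp(-\ell\,\E|\mathsf G|)\,.
\]
Hence $h(t\sigma_0)/h(\sigma_0)\to t^2a_0^{t-1}$ for all $t>0$. The limit has a unique maximum, at the point where $a_0^t=\rme^{-2}$. By \eqref{eq:Bthm} the maximisers and the maxima converge, so both lower bounds are attained. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}
\label{sec:proof-reg}
Rescale so that $\sigma=1$. Then $\E|\nabla V(X)|^2=s^2$, and $\delta:=\E|\nabla V(X+Z)-\nabla V(X)|^2\to0$.

\emph{Step 1: the norm of the score concentrates.} Let $\bar X=X+Z$. Its density $\rme^{-\bar V}=\pi*\gamma_1$ is smooth and log-concave, with
\[
\nabla\bar V(\bar X)=\E[\nabla V(X)\mid\bar X]\,,\qquad \nabla^2\bar V(\bar X)=\Cov(\nabla V(X),X\mid\bar X)\,.
\]
A conditional expectation is the best $\mathrm L^2$ approximation, so $\E|\nabla V(X)-\nabla\bar V(\bar X)|^2\le\delta$. We use the Brascamp--Lieb inequality \cite{bl}: under a density $\rme^{-\varphi}$ with $\varphi$ strictly convex, $\Var f\le\E[\nabla f^\top(\nabla^2\varphi)^{-1}\nabla f]$. Degenerate Hessians are handled by adding a small quadratic.

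The law of $X$ given $\bar X$ is $1$-strongly log-concave, so $\Cov(X\mid\bar X)\preceq\mathrm{Id}$. By the Cauchy--Schwarz inequality, $\E\|\nabla^2\bar V(\bar X)\|_{\rm op}\le\sqrt\delta$. Now take $\varphi=\bar V$ and $f=|\nabla\bar V|$, whose gradient is $\nabla^2\bar V$ applied to a unit vector. This gives
\[
\Var|\nabla\bar V(\bar X)|\le\E\|\nabla^2\bar V(\bar X)\|_{\rm op}\le\sqrt\delta\,.
\]
Therefore $|\nabla V(X)|\to s$ in $\mathrm L^2$.

\emph{Step 2: the acceptance ratio.} The remainder $V(x+Z)-V(x)-Z\cdot\nabla V(x)$ is nonnegative. Let $m(x)$ be its mean and put $\mathsf t=\rme^{-m(X)}\in[0,1]$. By the Gaussian Poincar\'e inequality, the remainder at $x=X$ differs from $m(X)$ by at most $\sqrt\delta$ in $\mathrm L^2$. Also $Z\cdot\nabla V(X)=|\nabla V(X)|\,\mathsf G$, with $\mathsf G$ independent of $X$. By Step 1,
\begin{equation}
\label{eq:ratio}
\pi(X+Z)/\pi(X)=\mathsf t\,\rme^{-s\mathsf G+o_{\PP}(1)}\,,\qquad \E|\alpha(X)-\psi(\mathsf t)|\to0\,,
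\end{equation}
where $\psi(t)=\E[1\wedge t\rme^{-s\mathsf G}]$. This function is strictly increasing and strictly concave, and $\psi(\rme^{-s^2/2})=2\Phi(-s/2)$.

\emph{Step 3: identification of $\mathsf t$.} Let $\mathsf t_\infty$ be a limit in law of $\mathsf t$ along a subsequence. The ratio in \eqref{eq:ratio} has mean $1$, so Fatou's lemma gives $\E\,\mathsf t_\infty\le\rme^{-s^2/2}$. By Proposition~\ref{prop:acc}(iii) and Jensen's inequality,
\[
2\Phi(-s/2)\le\E\,\psi(\mathsf t_\infty)\le\psi(\E\,\mathsf t_\infty)\le2\Phi(-s/2)\,.
\]
Equality holds throughout, which forces $\mathsf t_\infty=\rme^{-s^2/2}$ almost surely. With \eqref{eq:ratio} this proves the first claim.

In the original units we have shown that $I\,h(s/\sqrt I)\to2s^2\Phi(-s/2)$ for every $s>0$. The limit has the unique maximiser $s_\star$ \cite{rgg}. By \eqref{eq:Bthm}, $h$ has a maximum for large $d$ and $\sigma_\star\sqrt I\to s_\star$. Since $a$ is monotone, $a(\sigma_\star)\to2\Phi(-s_\star/2)$. \qed

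\end{document}
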